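\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Diffzero}{\mathcal{D}_{\theta,0}}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Sop}{S_{\theta}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dvol}{d\mathrm{vol}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\begin{document}

\title[Breakdown of geodesics on contactomorphism groups]{Breakdown of geodesics on the contactomorphism group of a manifold with convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

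\maketitle

\tableofcontents

\section{Introduction}

The geodesics of a right-invariant metric on a diffeomorphism group are governed by an Euler-Arnold equation~\cite{AK}, and the first question about such an equation is whether its smooth solutions last forever. For the kinetic energy metric on symplectomorphisms they do~\cite{ebin}, just as in two-dimensional hydrodynamics. Ebin and Preston~\cite{EP} constructed the geodesic flow on the contactomorphism group and left its completeness open. In this paper we show that completeness fails, for every Riemannian metric, as soon as the contact manifold has a convex boundary. On a small ball it fails for every nonzero initial velocity.

Let $M$ be a compact Riemannian manifold of dimension $2n+1$ with contact form $\theta$ and Reeb field $E$. A function $f$ generates a contact vector field $u=\Sop f$, and the metric of \cite{EP} assigns to it the energy $\norm{f}^2=\int_M(\lvert u\rvert^2+E(f)^2)\,\dvol$. The Euler-Arnold equation is
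\begin{equation}\label{main}
m_t+u(m)+(n+2)\,m\,E(f)=0,\qquad m=Af,
\end{equation}
where $A$ is a second-order elliptic operator, equal to $1-\Delta$ when the metric is associated to $\theta$. For $n=0$ this is the Camassa-Holm equation, whose periodic solutions are global exactly when the momentum $m$ does not change sign~\cite{mckean}. On closed manifolds with $n\ge1$, Ebin and Preston proved local existence and a Beale-Kato-Majda criterion, and they conjectured that the sign of $m$ again controls global existence. Preston and Sarria~\cite{PS} found solutions on $\mathbb{R}^3$ which blow up, but these have infinite energy. We know of no published example of breakdown at finite energy with $n\geq 1$.

We study \eqref{main} on a manifold with boundary, under the condition
\begin{equation}\label{dirichlet}
f=0\quad\text{on }\partial M.
\end{equation}
The smooth functions satisfying \eqref{dirichlet} are exactly those which are limits, in the energy norm, of Hamiltonians supported in the interior. They generate a group $\Diffzero(M)$ of contactomorphisms, and \eqref{main}--\eqref{dirichlet} is its geodesic equation. A hypersurface is \emph{convex} if some contact vector field is transverse to it. Closed surfaces in a contact three-manifold are generically convex~\cite{giroux}, and in any dimension a closed hypersurface can be made convex by a $C^0$-small perturbation~\cite{BCHH}.

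We prove two main theorems. The first (Theorem \ref{mainthm1} and Corollary \ref{density}) applies to any compact contact manifold with a convex boundary component and to any Riemannian metric. It gives an explicit open condition on the initial momentum which forces breakdown in finite time. Every smooth momentum can be made to satisfy this condition by adding a nonnegative function of arbitrarily small energy. Hence breakdown is stable, is dense in the energy norm, and occurs for strictly positive momenta in every dimension, including dimension three. At the breakdown time the momentum becomes unbounded and the minimum of the Jacobian of the flow tends to zero.

The second (Theorem \ref{mainthm2} and its corollaries) decides the global existence question for all smooth data on a class of domains: \emph{every nonzero solution breaks down in finite time, both forward and backward}, and the lengths of all geodesics are bounded by one constant. The class contains the strictly star-shaped domains of the Heisenberg group and the small Darboux balls for an arbitrary metric. For an associated metric it also contains the thin tubes around every closed isotropic submanifold, for instance around a Legendrian knot. On small balls the optimal bound on the length is comparable to $\sqrt{\Vol(M)}$.

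Both theorems follow from one identity. We pair the momentum with the Hamiltonian $g$ of a contact field that points out of $M$. The pairing $V=\int_M mg\,d\mu$ is not controlled by the energy, since $g$ violates \eqref{dirichlet}, and the uncontrolled part is a boundary integral linear in the normal derivative of $f$. The uncontrolled part of $dV/dt$ is a boundary integral of the square of the same derivative, and convexity makes its weight positive. This gives a Riccati inequality for $V$ without any pointwise information about the solution. No such argument exists for symplectomorphisms, because a Hamiltonian field has zero flux through the boundary.

The integration by parts is that of Rellich~\cite{rellich} and Pohozaev~\cite{pohozaev}. Chae and Liu~\cite{CL} used a related identity on $\mathbb{R}^d$ to exclude steady solutions of the EPDiff equation. Breakdown for the Camassa-Holm equation on an interval is known~\cite{KGZQ,EY}, and there an odd reflection turns the problem into a periodic one. No reflection across a hypersurface preserves a contact structure when $n\ge1$. The published breakdown results that we know for higher-dimensional analogues of the Camassa-Holm equation~\cite{LYZ,LY,BPV,LYZh} use rotation or translation symmetry to reduce to one space variable. Our argument needs no symmetry of the manifold, the metric, or the data. At the end of the paper we apply it to EPDiff on star-shaped domains as well.

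The boundary is essential to the method. We prove nothing about closed manifolds, and in particular we do not settle the sign conjecture in the closed setting where it was posed.

\section{Basic Constructs}

\subsection{Contact Hamiltonians and convex boundaries}

From now on $M$ is a compact manifold of dimension $2n+1\ge3$ with smooth nonempty boundary, and $\theta$ is a contact form on $M$. Smooth means smooth up to the boundary. We write $\mu=\frac{1}{n!}\theta\wedge d\theta^n$ for the contact volume form. For $f\in C^\infty(M)$ the field $u=\Sop f$ is determined by
\begin{equation}\label{Sdef}
\theta(u)=f,\qquad \iota_ud\theta=E(f)\,\theta-df.
\end{equation}
It satisfies $\Lie_u\theta=E(f)\theta$, and every contact vector field arises in this way~\cite{geiges}. As in \cite{EP} we put $\{f,g\}=\Sop f(g)-gE(f)$. Let $\alg$ be the space of smooth functions vanishing on $\partial M$.

\begin{proposition}\label{bracket}
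Let $u=\Sop f$, $X=\Sop g$, $\lambda=E(f)$ and $\kappa=E(g)$.
\begin{itemize}
\item We have $\Lie_u\mu=(n+1)\lambda\mu$.
\item The bracket is antisymmetric, and $h=\{g,f\}$ satisfies
\begin{equation}\label{bracketformula}
\Sop h=[X,u],\qquad E(h)=X(\lambda)-u(\kappa).
\end{equation}
\item If $f\in\alg$, then $u$ is tangent to $\partial M$. Consequently $\alg$ is a Lie algebra.
\end{itemize}
\end{proposition}

\begin{proof}
The first claim follows from $\Lie_u\theta=\lambda\theta$ and the product rule. For the second we compute
$$\Lie_{[X,u]}\theta=\big(X(\lambda)-u(\kappa)\big)\theta,\qquad \theta([X,u])=X(f)-\kappa f=\{g,f\}.$$
Antisymmetry gives $u(f)=f\lambda$. If $f\in\alg$, this shows that $u$ is tangent to $\partial M$ at the boundary points where $df\ne0$. At the other boundary points $u=0$ by \eqref{Sdef}.
\end{proof}

Thus time-dependent functions in $\alg$ generate isotopies of $M$. We denote the group of their time-one maps by $\Diffzero(M)$.

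\begin{defn}
Let $\Sigma$ be a nonempty union of components of $\partial M$. An \emph{outward Hamiltonian} for $\Sigma$ is a function $g\in C^\infty(M)$ which vanishes near $\partial M\setminus\Sigma$ and for which $\Sop g$ points strictly out of $M$ along $\Sigma$.
\end{defn}

If $\Sigma$ is convex, we obtain an outward Hamiltonian by cutting off the Hamiltonian of a transverse contact field and choosing its sign on each component. We will need the standard fact that a convex hypersurface has a nonempty dividing set, in the following form.

\begin{lemma}\label{sign}
An outward Hamiltonian for $\Sigma$ is positive somewhere on $\Sigma$.
\end{lemma}

\begin{proof}
Let $X=\Sop g$. By transversality and \eqref{Sdef}, the form
$$\omega=\iota_X(\theta\wedge d\theta^n)=g\,d\theta^n+n\,\theta\wedge dg\wedge d\theta^{n-1}$$
restricts to a volume form on $\Sigma$. Suppose $g\le0$ on $\Sigma$. A zero of $g|_\Sigma$ would be a critical point of $g|_\Sigma$, and hence a zero of $\omega|_\Sigma$. So $g<0$ on $\Sigma$. Then $g^{-n-1}\omega=\big(d(\theta/g)\big)^n$ is an exact volume form on the closed manifold $\Sigma$, which contradicts Stokes' theorem.
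\end{proof}

\subsection{The metric and the momentum}

Fix any Riemannian metric on $M$. Let $\dvol$ and $d\sigma$ be its measures on $M$ and $\partial M$, let $\nu$ be the outward unit normal, and write $f_\nu=df(\nu)$. The inner product of \cite{EP} is
\begin{equation}\label{metric}
\llangle f,h\rrangle=\int_M\big(\langle\Sop f,\Sop h\rangle+E(f)E(h)\big)\,\dvol .
\end{equation}
We use it for all smooth functions, whether or not they lie in $\alg$. A norm without a subscript is always the norm of \eqref{metric}.

By \eqref{Sdef}, the map $(f,df)\mapsto(\Sop f,E(f))$ is a linear isomorphism at each point. Hence the integrand of \eqref{metric} is a positive definite bilinear form in the $1$-jets of $f$ and $h$, and $\norm{\cdot}$ is equivalent to the $H^1$ norm. Let $a>0$ be the function on $\partial M$ obtained by evaluating this form twice on the jet $(0,\nu^\flat)$. For $f\in\alg$ we then have
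\begin{equation}\label{adef}
\lvert\Sop f\rvert^2+E(f)^2=af_\nu^2\quad\text{on }\partial M.
\end{equation}
Define the differential operator $A$ by requiring $\llangle f,h\rrangle=\int_M(Af)h\,d\mu$ for all $h$ supported in the interior.

\begin{proposition}\label{greenprop}
The operator $A$ is elliptic of order two, and $A\colon\alg\to C^\infty(M)$ is bijective. Its inverse $G$ is bounded from $H^k$ to $H^{k+2}$ for $k\ge0$, from $C^\alpha$ to $C^{2,\alpha}$ for $0<\alpha<1$, and from $L^\infty$ to $C^1$. For $f\in\alg$ and any $h\in C^\infty(M)$,
\begin{equation}\label{green}
\int_M(Af)h\,d\mu=\llangle f,h\rrangle-\int_{\partial M}af_\nu h\,d\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Positive definiteness on $1$-jets gives ellipticity and coercivity on $H^1_0$. The claims about $G$ are then the Lax-Milgram theorem and the usual Sobolev and Schauder estimates for the Dirichlet problem~\cite{GT}.

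Write the integrand of \eqref{metric} as $dh(Z)+ch$, where the vector field $Z$ and the function $c$ depend linearly on the jet of $f$. The divergence theorem produces the boundary term $h\langle Z,\nu\rangle$. Now $\langle Z,\nu\rangle$ is the pairing of the jet of $f$ with $(0,\nu^\flat)$, and on $\partial M$ the jet of $f$ is $f_\nu\,(0,\nu^\flat)$. So $\langle Z,\nu\rangle=af_\nu$.
\end{proof}

The metric is \emph{associated} to $\theta$ if $\theta=\langle E,\cdot\rangle$ and $d\theta(v,w)=\langle v,\phi w\rangle$ for a tensor $\phi$ with $\phi^2v=-v+\theta(v)E$. In that case $\Sop f=fE-\phi\nabla f$, $A=1-\Delta$ and $a=1$; see \cite{EP}. We assume this only where we say so.

\subsection{The geodesic equation}

The Euler-Arnold equation of the right-invariant metric \eqref{metric} on $\Diffzero(M)$ is the requirement that $f(t)\in\alg$ satisfy
\begin{equation}\label{EA}
\llangle f_t,h\rrangle=\llangle f,\{f,h\}\rrangle\quad\text{for all }h\in\alg .
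\end{equation}
The geodesic is the flow $\eta(t)$ of $u=\Sop f$. We write $\eta^*\theta=e^\Lambda\theta$, so that $\Lambda_t=E(f)\circ\eta$, and the Jacobian with respect to $\mu$ is $\Jac(\eta)=e^{(n+1)\Lambda}$. The computations of \cite{EP} carry over because $u$ is tangent to the boundary.

\begin{proposition}\label{derivation}
Equation \eqref{EA} is equivalent to \eqref{main}--\eqref{dirichlet}. A smooth solution satisfies
\begin{equation}\label{moment}
\frac{d}{dt}\int_Mmg\,d\mu=\int_Mm\{f,g\}\,d\mu\quad\text{for every }g\in C^\infty(M).
\end{equation}
Its speed $\norm{f(t)}$ is constant, and
\begin{equation}\label{transport}
m\circ\eta=m_0\,e^{-(n+2)\Lambda}.
\end{equation}
\end{proposition}

\begin{proof}
For $f\in\alg$ and any smooth $g$, Proposition \ref{bracket} and Stokes' theorem give
$$\int_Mm\{f,g\}\,d\mu=-\int_Mg\big(u(m)+(n+2)mE(f)\big)\,d\mu,$$
with no boundary term. Together with \eqref{green}, this proves the equivalence and \eqref{moment}. Taking $h=f$ in \eqref{EA} shows that the speed is constant. Integrating \eqref{main} along $\eta$ gives \eqref{transport}.
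\end{proof}

\section{Local existence and breakdown}

We first check that the boundary value problem is well posed and describe what happens at a finite endpoint of a solution. This part is standard and parallels \cite{BKM,EP}.

\begin{theorem}\label{local}
For every $m_0\in C^\infty(M)$, the problem \eqref{main}--\eqref{dirichlet} has a unique smooth solution with $m(0)=m_0$, defined on a maximal open interval $(T_-,T_+)$. Moreover $\lvert T_\pm\rvert\ge c/\norm{m_0}_{H^{n+2}}$, where $c>0$ does not depend on $m_0$.
\end{theorem}

\begin{proof}
Given a smooth path $\tilde f(t)\in\alg$, the linear equation
$$m_t+\Sop\tilde f(m)+(n+2)mE(\tilde f)=0,\qquad m(0)=m_0,$$
has a smooth solution, given by \eqref{transport} for the flow of $\Sop\tilde f$. Differentiate it up to $k$ times. The top-order transport term integrates by parts with no boundary contribution. The other terms are controlled by the Gagliardo-Nirenberg-Moser inequality~\cite[Chapter 13]{taylor}
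$$\big\lVert\,\lvert\nabla^iv\rvert\,\lvert\nabla^jw\rvert\,\big\rVert_{L^2}\le C\big(\norm{v}_{L^\infty}\norm{w}_{H^k}+\norm{v}_{H^k}\norm{w}_{L^\infty}\big),\qquad i+j\le k.$$
The result is
\begin{equation}\label{Hk}
\Big\lvert\frac{d}{dt}\norm{m}_{H^k}\Big\rvert\le C_k\big(\norm{\tilde f}_{C^2}\norm{m}_{H^k}+\norm{\tilde f}_{H^{k+2}}\norm{m}_{L^\infty}\big).
\end{equation}

Set $m^0(t)=m_0$, and let $m^{j+1}$ solve the linear equation with $\tilde f=Gm^j$. Note that $H^{n+2}\subset C^1$. By \eqref{Hk} and induction, $\norm{m^j}_{H^{n+2}}\le2\norm{m_0}_{H^{n+2}}$ for $\lvert t\rvert\le c/\norm{m_0}_{H^{n+2}}$. On this interval and for any $k$, the norms $y_j=\norm{m^j}_{H^k}$ satisfy $\lvert y_{j+1}'\rvert\le C(y_{j+1}+y_j)$ with $C$ independent of $j$. Hence $y_j(t)\le\norm{m_0}_{H^k}e^{2C\lvert t\rvert}$ for all $j$.

Subtracting consecutive equations and using the $C^1$ bound, we find
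$$\norm{(m^{j+1}-m^j)(t)}_{L^2}\le C\Big\lvert\int_0^t\norm{(m^j-m^{j-1})(s)}_{L^2}\,ds\Big\rvert .$$
So $m^j$ converges in $L^2$, and by interpolation in every $H^k$, uniformly in $t$. The limit solves the equation, which then gives smoothness in time. The same $L^2$ estimate proves uniqueness.
\end{proof}

\begin{lemma}\label{loglemma}
We have $\norm{Gm}_{C^2}\le C(1+\norm{m}_{L^\infty})\log(e+\norm{m}_{C^{1/2}})$.
\end{lemma}

\begin{proof}
Regard $M$ as a domain in a closed Riemannian manifold with heat semigroup $P_\tau$. Extend $m$ by reflection and cutoff, which changes its $L^\infty$ and $C^{1/2}$ norms by bounded factors. For $0<\tau\le1$,
$$\norm{\nabla P_\tau m}_{C^{1/2}}\le C\tau^{-3/4}\norm{m}_{L^\infty},\qquad\norm{\Delta P_\tau m}_{C^{1/2}}\le C\tau^{-5/4}\norm{m}_{L^\infty}.$$
The Schauder estimate in divergence form~\cite[Theorem 8.33]{GT} says that $\norm{G\diver F}_{C^{1,1/2}}\le C\norm{F}_{C^{1/2}}$. Thus the two right-hand sides above also bound $G\Delta P_\tau m$ in $C^{1,1/2}$ and $C^{2,1/2}$ respectively. Interpolation gives $\norm{G\Delta P_\tau m}_{C^2}\le C\tau^{-1}\norm{m}_{L^\infty}$. Now apply $G$ to
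$$m=(m-P_\epsilon m)+P_1m-\int_\epsilon^1\Delta P_\tau m\,d\tau,$$
use $\norm{m-P_\epsilon m}_{C^{1/4}}\le C\epsilon^{1/8}\norm{m}_{C^{1/2}}$, and take $\epsilon=(e+\norm{m}_{C^{1/2}})^{-8}$.
\end{proof}

\begin{theorem}\label{criterion}
Let $C_1$ be the norm of the operator $m\mapsto E(Gm)$ on $L^\infty$. If $T_+<\infty$, then
\begin{equation}\label{rate}
\norm{m(t)}_{L^\infty}\ge\frac{1}{(n+2)C_1(T_+-t)}\quad\text{and}\quad\lim_{t\nearrow T_+}\min_M\Jac(\eta(t))=0.
\end{equation}
The analogous statement holds at $T_-$.
\end{theorem}

\begin{proof}
Suppose $y(t)=\norm{m(t)}_{L^\infty}$ were bounded on $[0,T_+)$. By \eqref{Hk} and Lemma \ref{loglemma}, the norm $N=\norm{m}_{H^{n+2}}$ would satisfy $N'\le CN\log(e+N)$. It would stay bounded, and Theorem \ref{local} would extend the solution past $T_+$. So $y$ is unbounded.

By \eqref{transport}, for $s<t$ we have $y(t)\le y(s)\exp\big((n+2)C_1\int_s^ty\big)$. It follows that
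$$y(t)\le \frac{y(s)}{1-(n+2)C_1y(s)(t-s)}$$
as long as the denominator is positive. Since $y$ is unbounded, this proves the first claim in \eqref{rate}. The second then follows from \eqref{transport}. The symmetry $f(t)\mapsto-f(-t)$ exchanges the two endpoints.
\end{proof}

We come to the identity on which the main theorems rest. Given $g\in C^\infty(M)$, put $X=\Sop g$ and $\kappa=E(g)$, and define a quadratic form on $TM\oplus\mathbb{R}$ by
\begin{equation}\label{Bdef}
B_g(u,\lambda)=\tfrac12(\diver X)\big(\lvert u\rvert^2+\lambda^2\big)+\langle\nabla_uX,u\rangle+\lambda\,d\kappa(u).
\end{equation}
The divergence and the connection are the Riemannian ones. No derivative of $u$ or $\lambda$ occurs in \eqref{Bdef}.

\begin{proposition}\label{identityprop}
Let $f$ be a smooth solution of \eqref{main}--\eqref{dirichlet}, with $u=\Sop f$ and $\lambda=E(f)$. For any $g\in C^\infty(M)$, the function $V(t)=\int_Mmg\,d\mu$ satisfies
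\begin{align}
V&=\llangle f,g\rrangle-\int_{\partial M}af_\nu\,g\,d\sigma,\label{Vformula}\\
\frac{dV}{dt}&=\int_MB_g(u,\lambda)\,\dvol+\frac12\int_{\partial M}af_\nu^2\,\langle X,\nu\rangle\,d\sigma.\label{identity}
\end{align}
If $g$ is an outward Hamiltonian for $\Sigma$, then
\begin{equation}\label{riccati}
\frac{dV}{dt}\ge\int_MB_g(u,\lambda)\,\dvol+\frac{1}{2K}\big(\lvert V\rvert-\norm{g}\,\norm{f}\big)_+^2,
\end{equation}
where
\begin{equation}\label{Kdef}
K=\int_\Sigma\frac{a\,g^2}{\langle X,\nu\rangle}\,d\sigma.
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{Vformula} is \eqref{green}. To prove \eqref{identity}, let $h=\{g,f\}=X(f)-\kappa f$. On $\partial M$ we have $h=f_\nu\langle X,\nu\rangle$. By \eqref{moment} and \eqref{green},
\begin{equation}\label{step1}
\frac{dV}{dt}=-\int_Mmh\,d\mu=-\llangle f,h\rrangle+\int_{\partial M}af_\nu^2\langle X,\nu\rangle\,d\sigma .
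\end{equation}
By \eqref{bracketformula}, the integrand of $\llangle f,h\rrangle$ is
\begin{multline*}
\langle u,\nabla_Xu-\nabla_uX\rangle+\lambda\big(X(\lambda)-u(\kappa)\big)\\
=\tfrac12X\big(\lvert u\rvert^2+\lambda^2\big)-\langle\nabla_uX,u\rangle-\lambda\,d\kappa(u).
\end{multline*}
The divergence theorem and \eqref{adef} therefore give
$$\llangle f,h\rrangle=\frac12\int_{\partial M}af_\nu^2\langle X,\nu\rangle\,d\sigma-\int_MB_g(u,\lambda)\,\dvol .$$
Substituting in \eqref{step1} proves \eqref{identity}.

Now let $g$ be an outward Hamiltonian. The boundary integrals reduce to integrals over $\Sigma$, where $\langle X,\nu\rangle>0$. Thus $K$ is finite, and it is positive by Lemma \ref{sign}. From \eqref{Vformula} and the Cauchy-Schwarz inequality,
$$\big(\lvert V\rvert-\norm{g}\,\norm{f}\big)_+^2\le\Big(\int_\Sigma af_\nu g\,d\sigma\Big)^2\le K\int_\Sigma af_\nu^2\langle X,\nu\rangle\,d\sigma .$$
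Inserting this in \eqref{identity} gives \eqref{riccati}.
\end{proof}

The interior term in \eqref{riccati} is bounded by a multiple of the conserved energy, whatever the geometry of $M$ may be. This yields the first main theorem.

\begin{theorem}\label{mainthm1}
Let $M$ be a compact contact manifold with any Riemannian metric, and let $\Sigma$ be a convex component of $\partial M$. Fix an outward Hamiltonian $g$ for $\Sigma$ and a constant $\beta\ge0$ such that $B_g(u,\lambda)\ge-\beta(\lvert u\rvert^2+\lambda^2)$ on $TM\oplus\mathbb{R}$. If $f_0\in\alg$ and $m_0=Af_0$ satisfy
\begin{equation}\label{condition}
W_0:=\int_Mm_0\,g\,d\mu-\norm{g}\,\norm{f_0}>2\sqrt{K\beta}\,\norm{f_0},
\end{equation}
then the solution of \eqref{main}--\eqref{dirichlet} breaks down at a time $T_+\le4K/W_0$.
\end{theorem}

\begin{proof}
Let $W(t)=V(t)-\norm{g}\,\norm{f_0}$. As long as $W>2\sqrt{K\beta}\,\norm{f_0}$, conservation of energy and \eqref{riccati} give
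$$W'\ge\frac{W^2}{2K}-\beta\norm{f_0}^2\ge\frac{W^2}{4K}.$$
So $W$ increases, and the inequality persists on $[0,T_+)$. Integrating it, we obtain $0<1/W(t)\le1/W_0-t/(4K)$ on that interval.
\end{proof}

\begin{corollary}\label{density}
Under the hypotheses on $M$ in Theorem \ref{mainthm1}, let $m_0$ be any smooth function and let $\epsilon>0$. There is a smooth $m_1\ge0$, supported within distance $\epsilon$ of $\Sigma$ and satisfying $\norm{Gm_1}<\epsilon$, such that $T_+<\epsilon$ for every smooth initial momentum in a $C^0$ neighborhood of $m_0+m_1$. In particular $\Diffzero(M)$ is geodesically incomplete, and an open set of strictly positive momenta leads to breakdown.
\end{corollary}

\begin{proof}
By Lemma \ref{sign} there is a smooth $\psi\ge0$ which is supported in $\{g>0\}$ and is not identically zero on $\Sigma$. Let $\rho$ be the distance to $\Sigma$, and let $\chi\ge0$ be a nonzero smooth function supported in $(0,1)$. For small $\delta>0$ put
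$$m_1=\delta^{-5/4}\chi(\rho/\delta)\,\psi .$$
Then $\int_Mm_1g\,d\mu\ge c\,\delta^{-1/4}$. For $h\in\alg$, integration along the normal geodesics from $\Sigma$ gives $\int_{\{\rho<\delta\}}\lvert h\rvert\,d\mu\le C\delta^{3/2}\norm{h}$. Taking $h=Gm_1$, we get
$$\norm{Gm_1}^2=\int_Mm_1\,Gm_1\,d\mu\le C\delta^{1/4}\norm{Gm_1}.$$
So as $\delta\to0$ we have $\norm{Gm_1}\to0$, while the quantity $W_0$ belonging to $m_0+m_1$ tends to infinity. For small $\delta$, condition \eqref{condition} holds and $4K/W_0<\epsilon$. Both are strict inequalities between quantities that depend continuously on the momentum in $C^0$. For the last statement start from $m_0=1$.
\end{proof}

If the outward field also increases the energy in the interior, no condition on the data is needed.

\begin{theorem}\label{mainthm2}
Suppose there are an outward Hamiltonian $g$ for the whole of $\partial M$ and a constant $b>0$ such that
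\begin{equation}\label{expanding}
\int_MB_g\big(\Sop f,E(f)\big)\,\dvol\ge b\norm{f}^2\quad\text{for all }f\in\alg .
\end{equation}
Then every nonzero smooth solution of \eqref{main}--\eqref{dirichlet} breaks down in finite time in both directions. The total length of the corresponding geodesic satisfies
\begin{equation}\label{length}
(T_+-T_-)\,\norm{f_0}\le\frac{2\norm{g}}{b}+\pi\sqrt{\frac{2K}{b}} .
\end{equation}
\end{theorem}

\begin{proof}
The rescaling $f(t)\mapsto cf(ct)$ preserves the equation and the left side of \eqref{length}, so we may assume $\norm{f_0}=1$. Then \eqref{riccati} gives $V'\ge F(V)$, where
$$F(v)=b+\frac{1}{2K}\big(\lvert v\rvert-\norm{g}\big)_+^2>0 .$$
For $T_-<t_1<t_2<T_+$ it follows that
$$t_2-t_1\le\int_{V(t_1)}^{V(t_2)}\frac{dv}{F(v)}\le\int_{-\infty}^\infty\frac{dv}{F(v)}=\frac{2\norm{g}}{b}+\pi\sqrt{\frac{2K}{b}} ,$$
which is \eqref{length}.
\end{proof}

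In the next section we verify \eqref{expanding} for the basic local models of contact geometry.

\section{Special cases and further remarks}

\subsection{Balls and isotropic tubes}

The Heisenberg group is $\mathbb{R}^{2n+1}$ with the contact form and associated metric
\begin{equation}\label{heisenberg}
\theta=dz+\tfrac12\sum_k(x_k\,dy_k-y_k\,dx_k),\qquad ds^2=\theta^2+\sum_k(dx_k^2+dy_k^2).
\end{equation}
The Hamiltonian $g=z$ has $\kappa=1$ and generates the dilation field
\begin{equation}\label{dilation}
X=z\,\partial_z+\tfrac12\sum_k(x_k\,\partial_{x_k}+y_k\,\partial_{y_k}).
\end{equation}
We call a compact smooth domain \emph{strictly star-shaped} if $X$ points strictly outward along its boundary. Every Euclidean ball centered at the origin is an example.

\begin{corollary}\label{star}
On a strictly star-shaped domain in the Heisenberg group, every nonzero smooth solution of \eqref{main}--\eqref{dirichlet} breaks down in both time directions, and \eqref{length} holds with $g=z$ and $b=(n+1)/2$.
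\end{corollary}

\begin{proof}
We have $\diver X=n+1$ and $\Lie_X(ds^2)=ds^2+\theta^2$. Hence $\langle\nabla_uX,u\rangle\ge0$. Since $d\kappa=0$, we get $B_z\ge\frac{n+1}{2}(\lvert u\rvert^2+\lambda^2)$, and Theorem \ref{mainthm2} applies.
\end{proof}

By Darboux's theorem every contact form is locally the form in \eqref{heisenberg}. On a small enough ball the metric no longer matters.

\begin{corollary}\label{ball}
In a contact manifold with an arbitrary Riemannian metric, take such Darboux coordinates centered at a point, and let $M_r$ be the closed coordinate ball of radius $r$. For all small $r$, every nonzero smooth solution on $M_r$ breaks down in both time directions. The supremum $L_r$ of the lengths of geodesics in $\Diffzero(M_r)$ satisfies
$$c\,r^{n+1/2}\le L_r\le C\,r^{n+1/2},$$
with positive constants independent of $r$.
\end{corollary}

\begin{proof}
Take $g=z$ again. At the origin $X$ vanishes, so for any metric we have $\diver X=n+1$ and $\nabla_uX=\frac12\big(u+\theta(u)E\big)$ there. In particular $\langle\nabla_uX,u\rangle\ge-\frac18\lvert E\rvert^2\theta(u)^2$ at the origin. By continuity,
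$$B_z(u,\lambda)\ge\tfrac{n+1}{3}\big(\lvert u\rvert^2+\lambda^2\big)-C\,\theta(u)^2$$
nearby. For $u=\Sop f$ we have $\theta(u)=f$, and the Poincar\'e inequality gives $\int_{M_r}f^2\,\dvol\le Cr^2\norm{f}^2$ for $f\in\alg$. So \eqref{expanding} holds with $b=(n+1)/4$ when $r$ is small. On $\partial M_r$ we have $\langle X,\nu\rangle\ge cr$ and $\lvert g\rvert\le r$. Thus $K$ and $\norm{g}^2$ are both $O(r^{2n+1})$, and Theorem \ref{mainthm2} gives breakdown and the upper bound.

For the lower bound, rescale $M_r$ linearly to the unit ball. As $r\to0$ the operators $r^2A$ converge smoothly to an elliptic operator with constant coefficients and no lower-order terms. Hence the constant $C_1$ of Theorem \ref{criterion} is $O(r)$, and the solution with $m_0=1$ has $T_+\ge c/r$ by \eqref{rate}. If $h\ge0$ is a bump function of height one at scale $r$, then
$$\norm{f_0}\ge\frac{\llangle f_0,h\rrangle}{\norm{h}}=\frac{1}{\norm{h}}\int_{M_r}h\,d\mu\ge c\,r^{n+3/2}.$$
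This geodesic therefore has length at least $c\,r^{n+1/2}$.
\end{proof}

The phenomenon is not confined to contractible domains. A submanifold is \emph{isotropic} if $\theta$ restricts to zero on it; points and Legendrian submanifolds are the extreme cases.

\begin{corollary}\label{tube}
Let $\Gamma$ be a closed isotropic submanifold in the interior of a contact manifold with an associated metric. Let $M_r$ be the set of points at distance at most $r$ from $\Gamma$. For all small $r$, every nonzero smooth solution on $M_r$ breaks down in both time directions, and every geodesic in $\Diffzero(M_r)$ has length at most $C\sqrt{\Vol(M_r)}$, with $C$ independent of $r$.
\end{corollary}

\begin{proof}
Since $\theta$ and $d\theta$ restrict to zero on $\Gamma$, along $\Gamma$ there is an orthogonal splitting
$$TM=T\Gamma\oplus\phi(T\Gamma)\oplus N\oplus\mathbb{R}E$$
with $\phi(N)=N$. Let $D$ act on the four summands by $0$, $1$, $\frac12$ and $1$. Then $D$ is symmetric and nonnegative, its trace is $n+1$, and $D\phi+\phi D=\phi$. Consequently
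\begin{equation}\label{Dprops}
\theta(Dv)=\theta(v),\qquad d\theta(Dv,w)+d\theta(v,Dw)=d\theta(v,w).
\end{equation}
We will construct a contact field which vanishes on $\Gamma$ and has derivative $D$ there.

Let $Y$ be the image, under the normal exponential map, of the fiberwise linear field $v\mapsto Dv$ on the normal bundle. On $\Gamma$ we have $Y=0$ and $\nabla Y=D$. By \eqref{Dprops}, both $\alpha=\Lie_Y\theta-\theta$ and $d\alpha$ vanish at every point of $\Gamma$. At these points $\nabla\alpha$ is therefore a symmetric bilinear form which annihilates $T\Gamma$. Define $q(\exp v)=\frac12\nabla\alpha(v,v)$ for normal vectors $v$. Then $q$ and $\alpha-dq$ vanish on $\Gamma$ together with their first derivatives.

Put $g=\theta(Y)-q$ and $X=\Sop g$. Cartan's formula and \eqref{Sdef} give
$$\theta(X-Y)=-q,\qquad\iota_{X-Y}\,d\theta=(\kappa-1)\theta-(\alpha-dq).$$
Evaluating the second equation on $E$ shows that $\kappa-1=(\alpha-dq)(E)$. Hence $\kappa-1$, and then also $X-Y$, vanish on $\Gamma$ together with their first derivatives. On $\Gamma$ we thus have $\nabla X=D$ and $d\kappa=0$, so that $B_g\ge\frac{n+1}{2}(\lvert u\rvert^2+\lambda^2)$ there. By continuity, \eqref{expanding} holds on $M_r$ with $b=(n+1)/4$ for small $r$.

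At a boundary point $\exp v$, the Gauss lemma gives $\langle Y,\nu\rangle=\langle Dv,v\rangle/r\ge r/2$. Since $X-Y=O(r^2)$, we have $\langle X,\nu\rangle\ge r/4$ for small $r$. Finally $g=O(r)$, so $K$ and $\norm{g}^2$ are both $O(\Vol(M_r))$. Theorem \ref{mainthm2} completes the proof.
\end{proof}

\subsection{Further remarks}

We close with two examples that mark the limits of Theorem \ref{mainthm2}, and with an application to another equation.

\subsubsection{Global solutions}

A convex boundary does not by itself force every solution to break down.

\begin{exmp}
Give $S^{2n+1}\subset\mathbb{C}^{n+1}$ its standard contact form and its $U(n+1)$-invariant associated metric. Let $w_0$ be the first complex coordinate, and let $M$ be the complement of a small open geodesic ball centered at a point with $w_0=0$. The boundary is convex by the proof of Corollary \ref{tube}. Let $f$ be a nonzero smooth function of $\lvert w_0\rvert^2$ supported near the circle $\lvert w_0\rvert=1$. Then $E(f)=0$, and by symmetry $m=f-\Delta f$ is also a function of $\lvert w_0\rvert^2$. The gradients of $f$ and $m$ are parallel, so $u(m)=-\langle\phi\nabla f,\nabla m\rangle=0$. Thus $f$ is a steady solution. By Corollary \ref{density}, it is a limit in the energy norm of data whose lifespans tend to zero.
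\end{exmp}

Nor can \eqref{dirichlet} be weakened to the tangency of $u$ in Theorem \ref{mainthm2}.

\begin{exmp}
On a Euclidean ball centered at the origin of the Heisenberg group, the Hamiltonian $f=\frac12\sum_k(x_k^2+y_k^2)$ generates a rotation, which is tangent to the boundary. Here $E(f)=0$ and $m=f-2n$, so $f$ is a steady solution of \eqref{main}. It does not lie in $\alg$.
\end{exmp}

\subsubsection{The EPDiff equation}

The proof of Proposition \ref{identityprop} uses little beyond the fact that the metric has order one. On a bounded smooth domain $\Omega\subset\mathbb{R}^d$, the $H^1$ metric on the diffeomorphisms which fix the boundary leads to
\begin{equation}\label{epdiff}
m_t+\nabla_um+(\nabla u)^Tm+(\diver u)m=0,\qquad m=u-\Delta u,\qquad u|_{\partial\Omega}=0 .
\end{equation}
See \cite{GB} for the local theory of this equation.

\begin{proposition}
Suppose $x\cdot\nu>0$ on $\partial\Omega$. Let $u$ be a nonzero smooth solution of \eqref{epdiff} on a time interval $J$. Then $\norm{u}_{H^1}$ is constant and
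$$\lvert J\rvert\,\norm{u}_{H^1}\le\frac{4}{d}\norm{x}_{H^1}+2\pi\sqrt{\frac{K}{d}},\qquad K=\int_{\partial\Omega}\frac{\lvert x\rvert^2}{x\cdot\nu}\,d\sigma .$$
In particular no nonzero smooth solution exists for all positive time.
\end{proposition}

\begin{proof}
For any vector field $X$, equation \eqref{epdiff} gives
$$\int_\Omega m_t\cdot X\,dx=\int_\Omega m\cdot(\nabla_uX-\nabla_Xu)\,dx .$$
The choice $X=u$ proves conservation of $\norm{u}_{H^1}$. Now take $X=x$ and $V=\int_\Omega m\cdot x\,dx$. Rellich's identity for a function vanishing on $\partial\Omega$ reads
$$\int_\Omega\Delta u\cdot\nabla_Xu\,dx=\frac{d-2}{2}\int_\Omega\lvert\nabla u\rvert^2\,dx+\frac12\int_{\partial\Omega}\lvert u_\nu\rvert^2\,x\cdot\nu\,d\sigma ,$$
and it yields
$$\frac{dV}{dt}=\int_\Omega\Big(\frac{d+2}{2}\lvert u\rvert^2+\frac d2\lvert\nabla u\rvert^2\Big)dx+\frac12\int_{\partial\Omega}\lvert u_\nu\rvert^2\,x\cdot\nu\,d\sigma .$$
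On the other hand $V=\langle u,x\rangle_{H^1}-\int_{\partial\Omega}u_\nu\cdot x\,d\sigma$. The Cauchy-Schwarz inequality gives
$$\frac{dV}{dt}\ge\frac d2\norm{u}_{H^1}^2+\frac{1}{2K}\big(\lvert V\rvert-\norm{x}_{H^1}\norm{u}_{H^1}\big)_+^2,$$
and we conclude as in Theorem \ref{mainthm2}, with $b=d/2$.
\end{proof}

\end{document}
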